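\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Om}{\varOmega}
\newcommand{\bOm}{\overline{\varOmega}}
\newcommand{\Ga}{\varGamma}
\newcommand{\sS}{\mathrm{s}}
\newcommand{\sF}{\mathrm{f}}
\newcommand{\sR}{\mathrm{r}}
\newcommand{\va}{{\bm a}}
\newcommand{\ee}{{\bm e}}
\newcommand{\ff}{{\bm f}}
\newcommand{\vg}{{\bm g}}
\newcommand{\hh}{{\bm h}}
\newcommand{\nn}{{\bm n}}
\newcommand{\uu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\ww}{{\bm w}}
\newcommand{\xx}{{\bm x}}
\newcommand{\yy}{{\bm y}}
\newcommand{\DD}{{\bm D}}
\newcommand{\FF}{{\bm F}}
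\newcommand{\GG}{{\bm G}}
\newcommand{\TT}{{\bm T}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\bze}{{\bm\zeta}}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}^+(d)}
\newcommand{\tdot}{\mathbin{\vdots}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\newcommand{\Step}[1]{\medskip\noindent{\it #1}.\ }

\begin{document}

\noindent
{\Large\bf Viscoelastic multipolar solids and fluids in Eulerian\\[.3em]
coordinates: a short proof of existence}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}.
We give a short proof of Roub\'\i\v cek's theorem on global weak solutions,
with energy equality, for the quasistatic interaction of a finitely-strained
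Kelvin-Voigt solid and a compressible fluid, both with multipolar viscosity.
The displacement during one time step solves an ordinary differential equation
in a ball of a Sobolev space, and the energy bounds the length of the step from
below. No regularization, transport theory, or global invertibility theorem is
needed. The return mapping is obtained in $W^{2,\min(r,s)}$, where $W^{2,r}$ is
its initial regularity and $s$ is the exponent of the hyperviscosity. For
$r\le s$ this is the original statement. An example shows that the
$W^{2,r}$-regularity, originally asserted also for $r>s$, can then fail.\par}

\section{Introduction}

A solid immersed in a fluid can be described entirely in the current
configuration by means of the {\it return mapping} $\bxi$, which assigns to each
point the reference position of the particle located there. The fluid-solid
interface then appears only as a discontinuity of coefficients.
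Roub\'\i\v cek \cite[Prop.\,4.3]{Rou-FSI} proved that the quasistatic model of
this kind, with a 2nd-grade viscosity of power $s>d$, has global weak solutions
which satisfy the energy balance.

That proof cuts off the stored energy and the determinant, applies Schauder's
theorem to the velocity, and removes the cut-off by continuation. It imports a
Sobolev regularity theory for transport equations from \cite{Rou-TVS}, see also
\cite{RouSte}. It handles the sharp interface through mappings of bounded
distortion \cite{Res} and Ball's global invertibility theorem \cite{Ball}. We
know of no other proof of this result.

Here the fixed point is sought for the {\it displacement} $\uu$ accumulated
since a time $t_0$, and the return mapping is given by the formula
$\bxi=\bxi(t_0)\circ(\id+\uu)^{-1}$. This has four consequences:
\begin{itemize}
\item[\bf---] For small $\uu$ the map $\id+\uu$ is invertible by the contraction
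principle and the stress stays bounded, so nothing has to be cut off.
\item[\bf---] The transport equation and the regularity of $\bxi$ follow from
the chain rule. No evolution estimate for second derivatives is needed.
\item[\bf---] The interface is at rest in the coordinates of time $t_0$, so the
energy balance is obtained by differentiating under an integral sign.
\item[\bf---] The length of a step depends only on the maximum norms of the
deformation gradient and of its inverse, and these are controlled by the energy.
\end{itemize}

One point of the statement needs correction. In \cite{Rou-FSI} the initial
return mapping lies in $W^{2,r}$ with $r>d$, and $\bxi(t)$ is asserted to stay in
this space, with no relation imposed between $r$ and $s$. However,
$\nabla^2\bxi$ is driven by the second gradient of the velocity, which the energy
controls only in $L^s$. We prove the theorem as stated for $r\le s$. For $r>s$ we
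prove it under the same hypotheses, with $s$ in place of $r$ in the conclusion.
Some such restriction is unavoidable: Proposition~\ref{prop-ex} gives admissible
data for which no solution stays in $W^{2,r}$.

The model, the solution of the momentum equation by monotonicity, and the
estimate of the load by the stored energy are taken over from \cite{Rou-FSI}; all
that we need of them is proved below. Treating a continuum as an ordinary
differential equation for Sobolev diffeomorphisms is an idea of Ebin and Marsden
\cite{EbiMar}, and our fixed-point argument is the usual proof of Peano's theorem.
Flows of velocities that solve an elliptic problem in the current configuration
occur in the growth models \cite{BreLew,HACY}. In fluid-structure interaction, flow
maps are constructed step by step together with the velocity in \cite{BeKaSc}.

Sections~\ref{sec-model} and \ref{sec-mono} recall the model and its monolithic
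form. Section~\ref{sec-anal} contains the complete existence proof.
Section~\ref{sec-ex} contains the example, on which that proof does not depend.
Table~1 lists the main symbols.

\begin{center}\small
\begin{tabular}{|ll|ll|}\hline
$\Om$, $\Ga$ & container in $\R^d$, its boundary & $\bxi$ & return mapping\\
$\Om_\sS$, $\Om_\sF$ & reference solid and fluid & $\FF$ & deformation gradient\\
$I=[0,T]$ & time interval & $\vv$, $\ee(\vv)$ & velocity, $\sym\nabla\vv$\\
$\varphi$, $\cE$ & stored energy, its integral & $\uu$ & displacement in one step\\
$\TT$, $\DD$, $\HH$ & elastic, viscous, hyper-stress & $\vg$ & load per unit mass\\
$\cdot$\,, $:$\,, $\tdot$ & scalar products & $|\cdot|$ & Euclidean (Frobenius) norm\\
\hline\end{tabular}\\[.5em]
{\sl Table 1.} Basic notation.
\end{center}

\section{The mechanical model}\label{sec-model}

\subsection{Kinematics}

The unknowns are the velocity $\vv$ and the return mapping $\bxi$, both defined
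on $I{\times}\Om$. A particle keeps its reference position, so that
$\partial_t\bxi+(\vv{\cdot}\nabla)\bxi=\bm0$. The deformation gradient is
\begin{equation}\label{def-F}
\FF=(\nabla\bxi)^{-1}=\frac{\mathrm{Cof}(\nabla\bxi)^\top}{\det\nabla\bxi}\,,
\end{equation}
and it takes values in the group $\GL$ of matrices with positive determinant.

\subsection{Viscoelastic multipolar solids and fluids}

The solid has a stored energy $\varphi_\sS(\FF)$ per reference volume, a viscous
stress $\DD_\sS(\ee)$, and a constant reference density $\varrho_\sS$. The fluid
has $\varphi_\sF(\FF)=\phi_\sF(\det\FF)$, $\DD_\sF(\ee)$, and $\varrho_\sF$.
Both are multipolar in the sense of \cite{NecSil}, with the hyperstress
$\HH(A)=\nu|A|^{s-2}A$ evaluated at $A=\nabla\ee(\vv)$, where $\nu>0$.

If $\varphi\in C^1(\GL)$ is frame indifferent, then $\varphi'(F)F^\top$ is
symmetric, as one sees by differentiating $\varphi(\exp(\theta W)F)$ at $\theta=0$
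for skew $W$. This applies to $\varphi_\sS$ and to $\varphi_\sF$.

\section{The monolithic system and its energetics}\label{sec-mono}

Let $\chi:\R^d\to\{0,1\}$ be the indicator function of $\Om_\sS$ and let
$\chi^\bxi=\chi\circ\bxi$. Suppressing the variables $(t,\xx)$, put
\begin{equation}\label{monolit}
\begin{aligned}
\varphi^\bxi&=\chi^\bxi\varphi_\sS+(1{-}\chi^\bxi)\varphi_\sF\,,&\qquad
\TT^\bxi(F)&=[\varphi^\bxi]'(F)F^\top\!/\det F\,,\\
\DD^\bxi&=\chi^\bxi\DD_\sS+(1{-}\chi^\bxi)\DD_\sF\,,&
\varrho_\sR^\bxi&=\chi^\bxi\varrho_\sS+(1{-}\chi^\bxi)\varrho_\sF\,.
\end{aligned}
\end{equation}
These are the coefficients of \cite{Rou-FSI} wherever
$\bxi\in\Om_\sS\cup\Om_\sF$; any remaining point is given the fluid law. With
\eqref{def-F} and the actual density $\varrho=\varrho_\sR^\bxi/\det\FF$, the
problem is
\begin{subequations}\label{FSI}
\begin{align}
&\Div\big(\TT^\bxi(\FF)+\DD^\bxi(\ee(\vv))-\Div\HH(\nabla\ee(\vv))\big)
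+\varrho\,\vg=\bm0\,,\label{FSI1}\\
&\partial_t\bxi+(\vv{\cdot}\nabla)\bxi=\bm0\,,\qquad\bxi(0)=\bxi_0\,,\label{FSI2}
\end{align}
\end{subequations}
with $\vv=\bm0$ and $\nabla\ee(\vv){:}(\nn{\otimes}\nn)=\bm0$ on $\Ga$, where
$\nn$ is the normal. The second boundary condition and the conditions on the
interface are implicit in the weak formulation. In terms of
\[
\cE(t)=\int_\Om\frac{\varphi^{\bxi(t)}(\FF(t))}{\det\FF(t)}\dd\xx\,,
\]
the energy dissipation balance reads
\begin{equation}\label{energy}
\cE(t)+\int_0^t\!\!\int_\Om\DD^\bxi(\ee(\vv)){:}\ee(\vv)+\nu|\nabla\ee(\vv)|^s
\dd\xx\dd t'=\cE(0)+\int_0^t\!\!\int_\Om\varrho\,\vg{\cdot}\vv\dd\xx\dd t'.
\end{equation}

\section{Existence of weak solutions}\label{sec-anal}

We omit the target spaces from the notation for function spaces, and also the
domain when it is $\Om$; in particular $C^1=C^1(\bOm)$. A prime on an exponent
denotes its conjugate. For $s>d$, let
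\[
V=\{\vv\in W^{2,s}(\Om;\R^d);\ \vv|_\Ga=\bm0\}\,,\qquad
\|\vv\|_V=\|\nabla\ee(\vv)\|_{L^s}\,.
\]
This norm is equivalent to that of $W^{2,s}$. Indeed,
$\partial_j\partial_kv_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$ gives
$|\nabla^2\vv|\le3|\nabla\ee(\vv)|$, and Poincar\'e's inequality applies to $\vv$
and, since $\int_\Om\nabla\vv\dd\xx=0$, to $\nabla\vv$.

We write $B_M=\{\vv\in V;\ \|\vv\|_V\le M\}$ and {\it always give this ball the
metric of $C^1$}. It is convex and compact, because $V$ is reflexive and embeds
compactly into $C^1$. We fix $\delta>0$ such that $|\nabla\uu|\le1/2$ on $\bOm$
for all $\uu\in B_\delta$.

Besides elementary analysis, the proof uses the following textbook facts
\cite{Rou-book,Zie}.
\begin{itemize}
\item[\bf---] A continuous, monotone, and coercive operator from a separable
reflexive Banach space to its dual is surjective (Browder-Minty).
\item[\bf---] A continuous self-map of a nonempty compact convex subset of a
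Banach space has a fixed point (Schauder).
\item[\bf---] For $p>d$, the space $W^{1,p}$ is an algebra, and it is preserved
by smooth functions defined near the range. Composition with a bi-Lipschitz
homeomorphism of $\Om$ is bounded on $W^{1,p}$ and on $L^1$, with norms
controlled by the two Lipschitz constants.
\end{itemize}

\begin{lemma}[Small displacements]\label{lem}
For $\uu\in B_\delta$, the map $\yy=\id+\uu$ is an orientation-preserving
$C^1$-diffeomorphism of $\bOm$, and $\yy$ and $\yy^{-1}$ are $2$-Lipschitz. Moreover:
\begin{itemize}
\item[\rm(a)] If $d<p\le s$, then
$\|f\circ\yy^{\pm1}\|_{W^{2,p}}\le C\|f\|_{W^{2,p}}$ with $C$ independent of
$\uu$ and $f$.
\item[\rm(b)] The maps $(\uu,f)\mapsto f\circ\yy^{\pm1}$ are continuous from
$B_\delta\times Z$ to $Z$, for $Z=C^1$ and $Z=L^1$.
\end{itemize}
\end{lemma}

\begin{proof}
Extended by zero, $\uu$ is $\frac12$-Lipschitz on $\R^d$. By the contraction
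principle, $\yy$ is a bijection of $\R^d$ with a $2$-Lipschitz inverse. It fixes
every point outside $\Om$, so it maps $\Om$ onto $\Om$. Since $|\nabla\uu|\le1/2$,
the values of $\nabla\yy$ lie in a fixed compact subset of $\GL$. Hence
$\yy^{-1}\in C^1$ and
\begin{equation}\label{chain}
\nabla(f\circ\yy)=(\nabla f\circ\yy)\nabla\yy\,,\qquad
\nabla(f\circ\yy^{-1})=\big(\nabla f\,(\nabla\yy)^{-1}\big)\circ\yy^{-1}.
\end{equation}
Both $\nabla\yy$ and $(\nabla\yy)^{-1}$ are uniformly bounded in
$W^{1,s}\subset W^{1,p}$, so \eqref{chain} gives (a).

The composition operators in (b) are uniformly bounded on $Z$, so we may fix $f$.
Since $C^1$ is dense in $L^1$, we may also take $f\in C^1$. If $\uu_k\to\uu$ in
$B_\delta$, then $\|\yy_k^{-1}-\yy^{-1}\|_{L^\infty}\le2\|\uu_k-\uu\|_{L^\infty}\to0$.
Now \eqref{chain} and uniform continuity give
$f\circ\yy_k^{\pm1}\to f\circ\yy^{\pm1}$ in $C^1$.
\end{proof}

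The hypotheses are those of \cite{Rou-FSI}. With $r>d$, $s>d$, $\varkappa>2$,
$\eta>0$, and $i\in\{\sS,\sF\}$:
\begin{subequations}\label{ass}
\begin{align}
&\Om\subset\R^d\text{ is a smooth bounded domain},\ \ d=2,3,\nonumber\\
&\qquad\Om_\sS,\Om_\sF\subset\Om\text{ are open and disjoint},\ \
\bOm_\sS\cup\bOm_\sF=\bOm,\\
&\varphi_\sS\in C^1(\GL),\ \ \phi_\sF\in C^1((0,\infty)),\ \
\varphi_i(F)\ge\eta/(\det F)^{\varkappa-1},\nonumber\\
&\qquad\varphi_\sS(QF)=\varphi_\sS(F)\ \text{ for all }F\in\GL,\ Q\in\mathrm{SO}(d),
\label{ass-phi}\\
&\DD_i:\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}
\text{ is continuous and strictly monotone},\nonumber\\
&\qquad\eta|\ee|^2\le\DD_i(\ee){:}\ee\le(1+|\ee|^2)/\eta,\\
&\vg\in L^\infty(I;L^{\varkappa'}),\\
&\bxi_0\in W^{2,r},\ \ \min\nolimits_{\bOm}\det\nabla\bxi_0>0,\ \
\bxi_0|_\Ga\text{ is a homeomorphism of }\Ga.
\end{align}
\end{subequations}

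\begin{definition}[Weak solutions]\label{def}
Let $q>d$. A triple $(\vv,\FF,\bxi)$ is a weak solution of \eqref{FSI} with
exponent $q$ if
\begin{gather*}
\vv\in L^\infty(I;V),\qquad\FF\in L^\infty(I;W^{1,q})\cap W^{1,s}(I;L^q),\\
\bxi\in L^\infty(I;W^{2,q})\cap W^{1,s}(I;W^{1,q}),
\end{gather*}
if $\min_{I\times\bOm}\det\FF>0$, if \eqref{def-F} and \eqref{FSI2} hold a.e.,
and if, for a.a.\ $t\in I$,
\begin{equation}\label{weak}
\int_\Om\big(\TT^\bxi(\FF)+\DD^\bxi(\ee(\vv))\big){:}\ee(\ww)
+\HH(\nabla\ee(\vv))\tdot\nabla\ee(\ww)\dd\xx=\int_\Om\varrho\,\vg{\cdot}\ww\dd\xx
\end{equation}
for all smooth $\ww$ vanishing on $\Ga$.
\end{definition}

For $q=r$ this is \cite[Def.\,4.2]{Rou-FSI}.

\begin{proposition}[Existence, regularity, and energy balance]\label{prop}
Let \eqref{ass} hold. Then:
\begin{itemize}
\item[\rm(i)] There is a weak solution of \eqref{FSI} with exponent $q=\min(r,s)$.
In addition, $\bxi\in W^{1,\infty}(I;W^{1,q})$ and $\FF\in W^{1,\infty}(I;L^q)$.
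\item[\rm(ii)] This solution satisfies \eqref{energy} for every $t\in I$.
\end{itemize}
\end{proposition}

\begin{proof}
We choose a representative of $\vg$ with $\sup_{t\in I}\|\vg(t)\|_{L^1}<\infty$.

\Step{Step 1: the velocity of a given configuration}
Let $\bxi\in C^1$ with $\det\nabla\bxi>0$ on $\bOm$, and let $\hh\in L^1$ be a
load. Define $\cA:V\to V^*$ and $\ell\in V^*$ by
\begin{align*}
\langle\cA\vv,\ww\rangle&=\int_\Om\DD^\bxi(\ee(\vv)){:}\ee(\ww)
+\HH(\nabla\ee(\vv))\tdot\nabla\ee(\ww)\dd\xx\,,\\
\langle\ell,\ww\rangle&=\int_\Om\varrho\,\hh{\cdot}\ww-\TT^\bxi(\FF){:}\ee(\ww)\dd\xx\,.
\end{align*}
The operator $\cA$ is continuous, because $V\subset C^1$, and
$\langle\cA\vv,\vv\rangle\ge\nu\|\vv\|_V^s$. For tensors $A,B$ we have
\begin{equation}\label{mono}
(\HH(A)-\HH(B))\tdot(A-B)\ge\frac\nu2\big(|A|^{s-2}+|B|^{s-2}\big)|A-B|^2
\ge2^{1-s}\nu|A-B|^s,
\end{equation}
the first two expressions differing by
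$\frac\nu2(|A|^{s-2}-|B|^{s-2})(|A|^2-|B|^2)\ge0$. Thus
$\langle\cA\vv-\cA\ww,\vv-\ww\rangle\ge2^{1-s}\nu\|\vv-\ww\|_V^s$.
By the Browder-Minty theorem, $\cA\vv=\ell$ has exactly one solution
$\vv=:\cS(\bxi,\hh)$, and
\begin{equation}\label{S-bound}
\|\cS(\bxi,\hh)\|_V^{s-1}\le C\big(\|\TT^\bxi(\FF)\|_{L^1}+\|\varrho\,\hh\|_{L^1}\big).
\end{equation}
We claim that
\begin{equation}\label{S-cont}
\bxi_k\to\bxi\text{ in }C^1,\ \ (\chi^{\bxi_k},\hh_k)\to(\chi^\bxi,\hh)\text{ in }L^1
\quad\Longrightarrow\quad\cS(\bxi_k,\hh_k)\to\cS(\bxi,\hh)\text{ in }V.
\end{equation}
Let $\cA_k$, $\ell_k$, and $\vv_k$ correspond to $(\bxi_k,\hh_k)$. By
\eqref{monolit} and dominated convergence, $\ell_k\to\ell$ and
$\cA_k\vv\to\cA\vv=\ell$ in $V^*$. The monotonicity of $\cA_k$ therefore gives
$2^{1-s}\nu\|\vv_k-\vv\|_V^{s-1}\le\|\ell_k-\cA_k\vv\|_{V^*}\to0$.

\Step{Step 2: one time step}
For $R>0$, the set $K_R=\{F\in\GL;\ |F|\le R,\ |F^{-1}|\le R\}$ is compact.
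Suppose that at a time $t_0\in[0,T)$ we are given
\begin{equation}\label{start}
\bze\in W^{2,q}\quad\text{with}\quad\nabla\bze(\bOm)\subset K_R\,.
\end{equation}
For $\uu\in B_\delta$, put $\yy=\id+\uu$ and $\bxi_\uu=\bze\circ\yy^{-1}$. Then
\begin{equation}\label{pull}
\chi^{\bxi_\uu}=\chi^\bze\circ\yy^{-1}\qquad\text{and}\qquad
(\nabla\bxi_\uu)^{-1}\circ\yy=(\nabla\yy)(\nabla\bze)^{-1}\in K_{2R}\,.
\end{equation}
Consider the velocity in the coordinates of time $t_0$, that is,
\[
\ff(\uu,\hh)=\cS(\bxi_\uu,\hh)\circ\yy\,.
\]
By Lemma~\ref{lem}(b), \eqref{S-cont}, and \eqref{pull}, the map
$(\uu,\hh)\mapsto\cS(\bxi_\uu,\hh)$ is continuous from $B_\delta\times L^1$ to $V$,
and $\ff$ is continuous from $B_\delta\times L^1$ to $C^1$. The stress and the
density are bounded on $K_{2R}$. So \eqref{S-bound} and Lemma~\ref{lem}(a) with
$p=s$ provide $M=M(R)>0$ such that
\[
\cS(\bxi_\uu,\vg(t))\in B_M\ \text{ and }\ \ff(\uu,\vg(t))\in B_M
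\qquad\text{for all }\uu\in B_\delta,\ t\in I.
\]
Note that $M$ depends on $R$ but not otherwise on $\bze$, and not on $t_0$.

Put $\tau(R)=\delta/M$, $t_1=\min(t_0+\tau(R),T)$, $I_0=[t_0,t_1]$, and
\[
\cK=\big\{\uu:I_0\to V;\ \uu(t_0)=\bm0,\ \
\|\uu(t)-\uu(t')\|_V\le M|t-t'|\text{ for }t,t'\in I_0\big\}.
\]
The elements of $\cK$ take values in $B_\delta$. The set $\cK$ is convex, and it
is compact in $C(I_0;C^1)$ by the Arzel\`a-Ascoli theorem and the compactness of
the balls of $V$ in $C^1$. Define
\[
[\cN\uu](t)=\int_{t_0}^t\ff(\uu(t'),\vg(t'))\dd t'
\]
as a Bochner integral in $C^1$; the integrand is measurable because $\ff$ is
continuous. Averages of $B_M$-valued functions lie in $B_M$, so $\cN$ maps $\cK$
into $\cK$. It is continuous by dominated convergence. Schauder's theorem gives
$\uu=\cN\uu\in\cK$. We set
\[
\yy(t)=\id+\uu(t),\qquad\bxi(t)=\bze\circ\yy(t)^{-1},\qquad
\vv(t)=\cS(\bxi(t),\vg(t)).
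\]
Then $\bxi(t_0)=\bze$, $\vv\in L^\infty(I_0;V)$, the identity \eqref{weak} holds
for all $\ww\in V$, and
\begin{equation}\label{ode}
\partial_t\yy=\vv\circ\yy\quad\text{in }C^1\text{ for a.a.\ }t\in I_0\,.
\end{equation}

\Step{Step 3: transport equation and regularity}
Since $q\le s$, Lemma~\ref{lem} shows that $\bxi(t)$ is bounded in $W^{2,q}$ on all
of $I_0$ and continuous in $C^1$, hence weakly continuous in $W^{2,q}$.
The map $(t,\va)\mapsto(t,\yy(t,\va))$ is a bi-Lipschitz homeomorphism of
$I_0\times\bOm$. So $\bxi$ is Lipschitz in $(t,\xx)$, and the identity
$\bxi(t,\yy(t,\va))=\bze(\va)$ may be differentiated in $t$ almost everywhere.
By \eqref{ode}, this gives
\[
\partial_t\bxi=-(\vv{\cdot}\nabla)\bxi\in L^\infty(I_0;W^{1,q}).
\]
In particular $\nabla\bxi\in L^\infty(I_0;W^{1,q})\cap W^{1,\infty}(I_0;L^q)$. Its
values lie in $K_{2R}$, so its inverse $\FF$ belongs to the same space and
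$\min\det\FF>0$. We have thus found a weak solution on $I_0$ with the regularity
claimed in (i).

\Step{Step 4: energetics}
Let $\GG(t)=\FF(t)\circ\yy(t)=(\nabla\yy(t))(\nabla\bze)^{-1}$. By \eqref{ode},
$\GG$ is Lipschitz in $t$ with values in $C(\bOm)$, and
\begin{equation}\label{G}
\partial_t\GG=(\nabla\vv\circ\yy)\,\GG\,,\qquad
\partial_t(\GG^{-1})=-\GG^{-1}(\nabla\vv\circ\yy)\,.
\end{equation}
The substitution $\xx=\yy(t,\va)$ turns $\mathrm d\xx/\det\FF$ into
$\det\nabla\bze\dd\va$ and $\chi^{\bxi(t)}$ into $\chi^\bze$. Hence
\[
\cE(t)=\int_\Om\varphi^\bze(\GG(t))\det\nabla\bze\dd\va\,.
\]
Only $\GG$ depends on time here, and it stays in $K_{2R}$. So $\cE$ is Lipschitz.
Using \eqref{G}, substituting back, and recalling that $\TT^\bxi$ is symmetric,
we get for a.a.\ $t$
\[
\frac{\mathrm d\cE}{\mathrm dt}
=\int_\Om\big([\varphi^\bze]'(\GG)\GG^\top\big){:}(\nabla\vv\circ\yy)\det\nabla\bze\dd\va
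=\int_\Om\TT^\bxi(\FF){:}\ee(\vv)\dd\xx\,.
\]
Now \eqref{weak} with $\ww=\vv(t)$ yields \eqref{energy} on $I_0$, with $t_0$ in
place of $0$.

Let $m(t)=\max_{\bOm}\max(|\FF(t)|,|\FF(t)^{-1}|)$. Gronwall's inequality applied
to \eqref{G} also gives
\begin{equation}\label{m}
m(t)\le m(t_0)\exp\int_{t_0}^t\|\nabla\vv\|_{L^\infty}\dd t'\qquad\text{for }t\in I_0\,.
\end{equation}

\Step{Step 5: the whole time interval}
Consider a solution on $[0,t_*]\subset I$ obtained from $\bxi_0$ by finitely many
steps, each starting from the final value of the previous one. It has the
regularity in (i), and \eqref{energy} and \eqref{m} hold on $[0,t_*]$ with
initial time $0$. By \eqref{ass-phi}, $\|\varrho\|_{L^\varkappa}^\varkappa\le C\cE$.
Since $s'<2<\varkappa$, the inequalities of H\"older and Young give
\begin{equation}\label{load}
\int_\Om\varrho\,\vg{\cdot}\vv\dd\xx
\le C\cE^{1/\varkappa}\|\vg\|_{L^{\varkappa'}}\|\vv\|_V
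\le\frac\nu2\|\vv\|_V^s+C(1+\cE).
\end{equation}
So \eqref{energy} and Gronwall's inequality bound $\int_0^{t_*}\|\vv\|_V^s\dd t$.
Consequently $\int_0^{t_*}\|\nabla\vv\|_{L^\infty}\dd t\le L$, where $L$ depends
only on the data and $T$, and not on $t_*$ or on the steps taken.

Fix $R=m(0)\exp L$. Then $\bze=\bxi_0$ satisfies \eqref{start}, and by Step~3 and
\eqref{m} so does $\bze=\bxi(t_*)$ for every solution as above. We can therefore
repeat Step~2 with this one $R$, and at most $\lceil T/\tau(R)\rceil$ steps reach
$T$. This proves (i) and (ii).
\end{proof}

\begin{remark}[{\sl Invertibility}]\upshape
The condition on $\bxi_0|_\Ga$ was not used. By construction, $\bxi(t)$ is
$\bxi_0$ composed with a diffeomorphism of $\bOm$ that fixes $\Ga$. So it has the
same range as $\bxi_0$, and it is invertible whenever $\bxi_0$ is.
\end{remark}

\begin{remark}[{\sl Weaker hypotheses}]\upshape
The proof works for any Borel set $\Om_\sS$ and any $\varkappa\ge s'$. If $\vg$ is
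bounded, the singular lower bound in \eqref{ass-phi} can be replaced by
$\varphi_i\ge0$. Indeed, $\|\varrho\|_{L^1}$ is constant in time by the
substitution in Step~4, and it can replace $\cE^{1/\varkappa}$ in \eqref{load}.
\end{remark}

\section{The restriction on the exponents}\label{sec-ex}

It remains to show that $q=\min(r,s)$ cannot in general be replaced by $q=r$. We
do not determine the largest possible $q$ when $r>s$.

\begin{proposition}[Failure of $W^{2,r}$-regularity]\label{prop-ex}
Let $d=3$, $\varkappa=6$, $s>3$, and $r>6(s-1)$. There are data satisfying
\eqref{ass}, with $\bxi_0=\id$, for which \eqref{FSI} has no weak solution with
exponent $r$.
\end{proposition}

\begin{proof}
Let $U_k=\{|\xx|<k\}$ and $\Om=U_4$, with any admissible $\Om_\sS$ and $\Om_\sF$.
For both materials take $\varphi_i(F)=(\det F)^{-5}$, $\DD_i(\ee)=\ee$, and
$\varrho_i=1$, and let $\nu=\eta=1$. Then $\varrho=\det\nabla\bxi$ and
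$\TT^\bxi(\FF)=-5\varrho^6\,\mathbb I$.

\Step{Step 1: a steady vortex}
Put $\alpha=3/r$, so that $\alpha(s-1)<1/2$. Choose
$\omega\in C^\infty((0,\infty))$ with $\omega(\sigma)=\sigma^{1-\alpha}$ for
$\sigma\le2$ and $\omega(\sigma)=0$ for $\sigma\ge3$. With $W\xx=(-x_2,x_1,0)$, set
\[
\bar\vv(\xx)=\omega(|\xx|)W\xx\,.
\]
Then $\bar\vv\in V$ and $\Div\bar\vv=0$. On $U_2\setminus\{\bm0\}$ we have
$\ee(\bar\vv)=(1-\alpha)|\xx|^{-1-\alpha}\sym(W\xx\otimes\xx)$, so
$\nabla\ee(\bar\vv)$ is homogeneous of degree $-\alpha$ there. It has no zero. Off
the $x_3$-axis, $(\xx{\cdot}\nabla)\ee(\bar\vv)=(1-\alpha)\ee(\bar\vv)\ne0$; on the
axis, $\partial_1\ee(\bar\vv)$ is a nonzero multiple of
$\sym((0,1,0)\otimes\xx)$. Thus, for some $c>0$,
\begin{equation}\label{lower}
|\nabla\ee(\bar\vv)|\ge c|\xx|^{-\alpha}\quad\text{on }U_2\setminus\{\bm0\}.
\end{equation}
Since $s>3$, the field $\bar\HH=\HH(\nabla\ee(\bar\vv))$ is $C^2$ away from the
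origin. It vanishes near $\Ga$, and on $U_2$ it is homogeneous of degree
$-\alpha(s-1)>-1/2$. Hence $\bar\HH\in W^{2,6/5}$. We take the load
\[
\vg=\Div\big(\Div\bar\HH-\ee(\bar\vv)\big)\in L^{6/5}=L^{\varkappa'},
\]
which is bounded outside $U_1$ and satisfies
\begin{equation}\label{vortex}
\int_\Om\ee(\bar\vv){:}\ee(\ww)+\bar\HH\tdot\nabla\ee(\ww)\dd\xx
=\int_\Om\vg{\cdot}\ww\dd\xx\qquad\text{for all }\ww\in V.
\end{equation}

\Step{Step 2: every solution starts as this vortex}
Suppose that $(\vv,\FF,\bxi)$ is a weak solution with exponent $r$. From now on,
constants may depend on this solution. Smooth functions vanishing on $\Ga$ are
dense in $V$, as one sees by approximating $\Delta\ww$ in $L^s$ and solving the
Dirichlet problem. So we may test \eqref{weak} and \eqref{vortex} by
$\ww=\vv(t)-\bar\vv$. Subtracting, and using $\int_\Om\Div\ww\dd\xx=0$, we obtain
\[
\int_\Om|\ee(\ww)|^2+\big(\HH(\nabla\ee(\vv))-\bar\HH\big)\tdot\nabla\ee(\ww)\dd\xx
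=\int_\Om(\varrho-1)\,\vg{\cdot}\ww+5(\varrho^6-1)\Div\ww\dd\xx\,.
\]
Let $N=\|\ww\|_{H^1(\Om)}+\|\ww\|_{H^2(U_2)}$ and
$P=\|\varrho-1\|_{L^2(\Om)}+\|\varrho-1\|_{L^6(U_1)}$. By \eqref{mono},
\eqref{lower}, and Korn's inequality, the left-hand side is at least $cN^2$.
Since $\varrho$ is bounded and $H^2(U_2)\subset L^\infty(U_2)$, the right-hand
side is at most $CPN$. Hence $N\le CP$.

Let $\yy$ be the flow of $\vv\in L^\infty(I;C^1)$ with $\yy(0)=\id$. The map
$(t,\va)\mapsto(t,\yy(t,\va))$ is bi-Lipschitz and $\bxi$ is Lipschitz, so
\eqref{FSI2} gives $\bxi(t)=\yy(t)^{-1}$. By Liouville's formula and
$\Div\vv=\Div\ww$,
\[
\log\varrho(t,\yy(t,\va))=-\int_0^t(\Div\ww)(t',\yy(t',\va))\dd t'.
\]
Choose $t_*\in(0,T]$ with $t_*\sup|\vv|\le1$. A trajectory which is in $U_1$ at a
time $t\le t_*$ has stayed in $U_2$ until then. The Jacobian of $\yy$ is bounded
above and away from zero. So Minkowski's inequality and
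$H^1(U_2)\subset L^6(U_2)$ give, for $t\le t_*$,
\[
P(t)\le C\int_0^t\|\Div\ww\|_{L^2(\Om)}+\|\Div\ww\|_{L^6(U_2)}\dd t'
\le C\int_0^tN\dd t'.
\]
By Gronwall's inequality $N=0$, that is, $\vv=\bar\vv$ a.e.\ on $[0,t_*]$.

\Step{Step 3: the return mapping}
The flow of $\bar\vv$ rotates each sphere $|\xx|={\rm const}$ rigidly. Therefore,
for $0<t\le t_*$ and $\xx\in U_1$,
\[
\bxi(t,\xx)=\exp\big({-}t\,\omega(|\xx|)W\big)\xx
=\xx-t\bar\vv(\xx)+\sum_{k\ge2}\frac{(-t)^k}{k!}|\xx|^{k(1-\alpha)}W^k\xx\,.
\]
The terms of the series are homogeneous of degrees $1+k(1-\alpha)>2$, and its sum
has bounded second derivatives on $U_1$. By \eqref{lower},
$|\nabla^2\bxi(t,\xx)|\ge ct|\xx|^{-3/r}-C$. Thus $\bxi(t)\notin W^{2,r}$ for
every $t\in(0,t_*]$, a contradiction.
\end{proof}

\end{document}
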